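# The General Scalar Potential of Higher-Derivative $\mathcal N=1$ Supergravity

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine the most general off-shell scalar potential of old minimal $\mathcal N=1$, $D=4$ supergravity coupled to any number of ungauged chiral multiplets. The result holds to all orders in superspace derivatives, includes the dependence on the scalar curvature, and is generated by three explicit families of operators. A Lagrangian previously conjectured to play this role turns out to be incomplete. We then show that in an effective field theory superfield redefinitions collapse the entire tower of corrections. To all orders the potential is fixed by a Kähler potential, the original superpotential and two tensors on field space, and it is at most quartic in the auxiliary fields. Neither tensor can be removed in general, while for a single multiplet only one function survives. As an application we characterize the supersymmetric $AdS_4$ vacua of the general theory as critical points of one real function and bound the dimension of their moduli spaces.

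## 1 Introduction

The scalar potential of two-derivative $\mathcal N=1$ supergravity is fixed by a Kähler potential $K$ and a superpotential $W$. A low-energy effective supergravity also contains infinitely many operators with superspace derivatives, many of which generate higher powers of the auxiliary fields. Such terms matter whenever the leading potential has flat directions, for instance in Kähler moduli stabilization [2]. The aim of this paper is to find the formula that replaces the two-derivative potential once all these operators are included.

In rigid supersymmetry the corresponding object is the effective auxiliary field potential of [3, 4]. In supergravity the question goes back to [5], and particular operators were worked out in [6–10]. The most systematic study is that of Ciupke [1]. For one chiral multiplet he classified the operators with the dimension of $\Delta=2$ and $\Delta=4$ spinorial derivatives, finding two and nine of them besides the curvature-squared terms. He conjectured that the general potential is obtained by letting $K$ depend on the curvature superfield $R$, on $(\bar{\mathcal D}^2-8R)\bar\Phi$ and on their conjugates. He also asked for a bound on the dimension of $AdS_4$ moduli spaces.

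Since then, operators in flat superspace have been counted to all orders [11]. The elimination of four-derivative operators in flat superspace by field redefinitions was studied in [12], with earlier examples in [13]. Invariant actions and on-shell counterterms of supergravity were characterized cohomologically in [14]. To our knowledge the general potential of supergravity has not been determined.

We obtain three results. Firstly, we find the general off-shell potential for any number $n$ of chiral multiplets and any $\Delta$. It shows that the conjecture of [1] fails at $\Delta=4$. Secondly, we prove that perturbative superfield redefinitions reduce this potential to that of a Lagrangian with only two higher-derivative structures, and that neither can be dropped in general. Thirdly, we derive the exact conditions for supersymmetric vacua and extend the two-derivative bound on their moduli spaces.

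In sec. 2 we set up the problem and present the off-shell potential, whose derivation is given in appendix A. Sec. 3 contains the reduced form, which is derived in appendix B and shown to be minimal in appendix C. Supersymmetric vacua are treated in sec. 4, and sec. 5 collects our conclusions.

## 2 The Off-Shell Scalar Potential in Curved $\mathcal N=1$ Superspace

### 2.1 Preliminaries

We use the conventions of [15] with $M_p=1$ and work on a coordinate patch of field space. The chiral superfields $\Phi^i$ have bosonic components $A^i,F^i$. The gravity multiplet has auxiliary fields $M,b_a$ and scalar curvature $\mathcal R$, with $\mathcal R>0$ in $AdS_4$. It is convenient to define

$$m=-\tfrac13M,\qquad h=\tfrac1{12}\mathcal R,\qquad r=h-|m|^2 . \tag{2.1}$$

Let $\mathcal A$ be the algebra of polynomials in $R,G_a,W_{\alpha\beta\gamma},\mathcal D_A\Phi^i$, their conjugates and all their covariant derivatives. The coefficients are arbitrary smooth functions of $\Phi,\bar\Phi$, and the word "polynomial" will always allow for such coefficients. We consider all actions

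$$\mathcal S=\int d^8z\,E\,U+\Big(\int d^4x\,d^2\Theta\,2\mathcal E\,\big(W(\Phi)+\mathcal W\big)+\text{h.c.}\Big). \tag{2.2}$$

Here $U\in\mathcal A$ is a real scalar, and $\mathcal W$ is a chiral scalar built from $\Phi$ and at least two factors of $W_{\alpha\beta\gamma}$. The first integral equals the chiral integral of $\Pi U$, where $\Pi=-\frac14(\bar{\mathcal D}^2-8R)$. Chiral terms containing a factor $\Pi Y$ with $Y\in\mathcal A$ are therefore included in $U$. See [14] for the generality of such actions.

A *maximally symmetric configuration* has a metric of constant curvature, constant $A,F,m$, and vanishing $b_a$ and fermions. No field equation is imposed. We call the value of $\mathcal L/e$ on these configurations the *vacuum Lagrangian* $L(A,F,m,h)$. It is a polynomial in $F,\bar F,m,\bar m,h$. The off-shell potential in the Jordan frame is $-L|_{h=0}$, and the term linear in $h$ gives the Weyl factor. A term in the action is called *null* if its vacuum Lagrangian vanishes identically.

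Any covariant expression evaluated on such a configuration is a Lorentz-invariant tensor, so all spinors and vectors vanish. In particular, divergences of covariant vectors drop out, and the full field equations reduce to

$$\partial_{A^i}L=\partial_{F^i}L=\partial_{m}L=0,\qquad (2-h\partial_h)L=0 . \tag{2.3}$$

The last equation follows from a constant rescaling of the metric. Hence $L$ determines all Minkowski, $dS_4$ and $AdS_4$ vacua.

The configurations with $F^i=r=0$ are the supersymmetric ones. They describe AdS or flat superspace, with constant $\Phi,R$ and $G_a=W_{\alpha\beta\gamma}=0$ [4].

### 2.2 Component Identities

From now on $Y|$ denotes the lowest component of $Y$ on a maximally symmetric configuration. We introduce the superfields

$$\mathsf m=2R,\qquad \mathsf r=-\tfrac14\mathcal D^2R,\qquad \mathsf F^i=-\tfrac14\mathcal D^2\Phi^i,\qquad B^{ij}=\tfrac14\mathcal D^\alpha\Phi^i\,\mathcal D_\alpha\Phi^j .$$

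We need the following known identities, see [6, 15] and appendix C of [1]:

$$\begin{gathered}\mathcal D_\alpha\mathsf F=-\bar{\mathsf m}\,\mathcal D_\alpha\Phi,\qquad \mathsf r|=r,\qquad \bar{\mathcal D}^2\mathcal D^2\Phi|=-32\,mF,\\ \mathcal D^\alpha\bar{\mathcal D}^{\dot\alpha}\mathcal D^a\Phi|=-i\,mF\,\bar\sigma^{a\dot\alpha\alpha},\qquad \bar\sigma_b^{\dot\beta\beta}\bar{\mathcal D}_{\dot\beta}\mathcal D_\beta G_a|=r\,\eta_{ab}.\end{gathered} \tag{2.4}$$

For a scalar $Y$ let $f(Y)=-\frac14\mathcal D^2Y|$ and $\bar f(Y)=-\frac14\bar{\mathcal D}^2Y|$. The chiral integral of a chiral superfield $X$ contributes $f(X)+3\bar m\,X|$ to $L$. The contribution of $\int E\,Y$ is therefore

$$[Y]=\tfrac1{16}\mathcal D^2\bar{\mathcal D}^2Y|+m f(Y)+3\bar m\bar f(Y)+\kappa\,Y|,\qquad \kappa=3|m|^2+2r. \tag{2.5}$$

Suppose a covariant component Lagrangian is linear in an arbitrary superfield and integrates to zero. Covariant partial integration shows that it is the divergence of a covariant vector, and so it is null. Consequently we may integrate by parts inside $[\,\cdot\,]$. For the same reason we may use the antichiral projector in place of $\Pi$, so that $[\bar Y]=\overline{[Y]}$.

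Since spinors and vectors vanish, $f$ and $\bar f$ obey the Leibniz rule on products of scalars. For a function of scalar superfields $Z^\mu$, eq. (2.5) then gives the chain rule

$$[U(Z)]=\kappa\,U+U_\mu\big([Z^\mu]-\kappa Z^\mu|\big)+U_{\mu\nu}\,f(Z^\mu)\,\bar f(Z^\nu). \tag{2.6}$$

The required data are displayed in tab. 1. The first three rows follow from eqs. (2.4), (2.5) and from $[\mathsf F]=0$. The last row follows by applying the third to the chiral superfield $\Phi^i\Phi^j$, for which $-\frac14\mathcal D^2(\Phi^i\Phi^j)=\Phi^i\mathsf F^j+\Phi^j\mathsf F^i-2B^{ij}$.

| $Z$ | $Z\vert$ | $f(Z)$ | $\bar f(Z)$ | $[Z]-\kappa Z\vert$ |
|---|---|---|---|---|
| $\Phi^i$ | $A^i$ | $F^i$ | $0$ | $mF^i$ |
| $\mathsf m$ | $m$ | $2r$ | $0$ | $2mr$ |
| $\mathsf F^i$ | $F^i$ | $-\bar mF^i$ | $-2mF^i$ | $-\kappa F^i$ |
| $B^{ij}$ | $0$ | $F^iF^j$ | $0$ | $-mF^iF^j$ |

**Table 1:** Components of the basic scalars. Complex conjugation exchanges $f$ and $\bar f$.

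For a vector superfield $H_a$ define $v(H)$ by $\mathcal D_\alpha\bar{\mathcal D}_{\dot\alpha}H_a|=v(H)\,\sigma_{a\alpha\dot\alpha}$, and write $H\cdot H'=-\frac12H^aH'_a$. Each vector must absorb one $\mathcal D$ and one $\bar{\mathcal D}$ in eq. (2.5) to give a non-zero result. Thus

$$[Y\,H\cdot H']=Y|\;v(H)\,v(H'). \tag{2.7}$$

This extends the observation of [7, 8] that a function multiplying $B\bar B$ enters the bosonic action only through its lowest component.

Let $H^I_a$ denote constant multiples of $G_a$, $\mathcal D_a\Phi^i$, $\mathcal D_a\bar\Phi^{\bar\jmath}$ and $\mathcal D\Phi^i\sigma_a\bar{\mathcal D}\bar\Phi^{\bar\jmath}$. By eq. (2.4) we can normalize them such that

$$v^I\equiv v(H^I)=\big(r,\ mF^i,\ \bar m\bar F^{\bar\jmath},\ F^i\bar F^{\bar\jmath}\big). \tag{2.8}$$

### 2.3 General Scalar Potential

Let $\partial_i=\partial/\partial A^i$. We define two differential operators, both acting at fixed $r$:

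$$\nabla=F^i\partial_i+2r\,\partial_m,\qquad \mathscr D=\bar\nabla+m\,(3-2F^k\partial_{F^k}).$$

In appendix A we prove the following statement.

> **Result 1.** A real function is the vacuum Lagrangian of an action (2.2) if and only if it has the form
>
> $$\begin{aligned}L={}&\big(\nabla\bar\nabla+m\nabla+\bar m\bar\nabla+\kappa\big)\,\mathcal U+t_{IJ}\,v^Iv^J\\&+\Big(F^iW_i+3\bar mW+\mathscr D\big(s_{ij}F^iF^j\big)+\text{c.c.}\Big).\end{aligned}\tag{2.9}$$
>
> Here $\mathcal U$ is any real polynomial in $m,\bar m$, the $s_{ij}$ are any polynomials in $F,\bar m$, and the $t_{IJ}$ are any polynomials in $F,\bar F,m,\bar m,r$. The function $\mathcal U$ is the value of $U$ on AdS superspace.

A superspace Lagrangian which realizes eq. (2.9) is

$$U=\mathcal U+\big(s_{ij}B^{ij}+\text{h.c.}\big)+\operatorname{Re}\big(t_{IJ}\,H^I\cdot H^J\big), \tag{2.10}$$

where the arguments $A,F,m,r$ are replaced by $\Phi,\mathsf F,\mathsf m,\mathsf r$.

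To count the free functions we use a bidegree $(p,q)$, which combines mass dimension and R-weight:

$$\mathcal D_\alpha:(\tfrac12,0),\qquad \mathcal D_a,\,G_a:(\tfrac12,\tfrac12),\qquad R:(0,1),\qquad W_{\alpha\beta\gamma}:(\tfrac12,1). \tag{2.11}$$

Conjugation exchanges the two entries, and $\Phi$ has degree zero. The algebra of covariant derivatives respects this grading. Scalars have integer $p,q$, and the order used in [1] is $\Delta=2(p+q)$. The variables $F,\bar m$ have degree $(1,0)$, the variables $h,r$ have degree $(1,1)$, and $[\,\cdot\,]$ raises the degree by $(1,1)$.

By appendix A, the operators of degree $(p,q)$ contribute the following numbers of free functions of $A,\bar A$ to $L$:

$$\begin{aligned}N_{p,0}&=\binom{n+p+1}{n}-n,\\ N_{p,q}&=\sum_{j=0}^{\min(p,q)+1}\binom{n+p+1-j}{n}\binom{n+q+1-j}{n}-2n-1\qquad(p,q\ge1).\end{aligned} \tag{2.12}$$

For $n=1$ we get $N_{1,0}=2$, $N_{2,0}=3$ and $N_{1,1}=11$, which matches the lists of [1]. The last number corresponds to three real and three complex operators there, together with $R\bar R$ and $G^aG_a$.

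As a further check, eqs. (2.6) and (2.7) reproduce the potentials given in [1] for $\mathcal O_{(1)}$, $\mathcal O_{(3)}$, $\mathcal O_{(2|3)}$, $\mathcal O_{(R|1)}$ and $\mathcal O_{(R|2)}$. For $\mathcal O_{(2|1)}$ we agree except for the coefficient of $T|M|^2|F|^2$, where we find $8/3$ in place of $8$.

### 2.4 Comparison with the Conjectured Lagrangian

The conjecture of [1] states that the general potential arises from a function $U(\Phi,\bar\Phi,\mathsf F,\bar{\mathsf F},\mathsf m,\bar{\mathsf m})$. The terms of degree $(2,2)$ in the potential can then only come from

$$U=u\,\mathsf m\bar{\mathsf m}+(b_i\,\mathsf m\mathsf F^i+\text{h.c.})+a_{i\bar\jmath}\,\mathsf F^i\bar{\mathsf F}^{\bar\jmath}.$$

Setting $h=0$ and expanding in $F,\bar F$, eq. (2.6) yields

$$\begin{aligned}[u\,\mathsf m\bar{\mathsf m}]&=u|m|^4+O(F),\\ [b_i\mathsf m\mathsf F^i]&=2|m|^2m\,b_iF^i+O(F^2),\\ [a_{i\bar\jmath}\mathsf F^i\bar{\mathsf F}^{\bar\jmath}]&=4|m|^2a_{i\bar\jmath}F^i\bar F^{\bar\jmath}+O(F^3).\end{aligned}$$

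If the sum is independent of $m$, then $u$, $b_i$ and $a_{i\bar\jmath}$ must vanish in turn. Hence the conjectured Lagrangian cannot produce any non-zero correction $T_{ij\bar k\bar l}(A,\bar A)F^iF^j\bar F^{\bar k}\bar F^{\bar l}$ by itself, although eq. (2.9) allows all of them. The conjecture therefore fails for every $n\ge1$. Appendix C shows that superfield redefinitions do not recover the missing vacuum Lagrangians either.

## 3 The Scalar Potential in Effective Field Theory

### 3.1 Normal Form

Eq. (2.9) contains infinitely many free functions. In an effective theory almost all of them are redundant. Consider a formal series

$$\mathcal S=\mathcal S_0+\sum_{k\ge1}\epsilon^k\mathcal S_k , \tag{3.1}$$

where $\epsilon$ is, for example, the inverse cut-off. We take $\mathcal S_0$ to be a two-derivative supergravity with non-degenerate Kähler metric and superpotential $W$. The $\mathcal S_k$ are arbitrary actions (2.2) without a term $W(\Phi)$. In appendix B we prove the following.

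> **Result 2.** There is a local covariant redefinition of the supergravity and matter superfields, given by a formal series in $\epsilon$, which brings eq. (3.1) to the sum of null terms and an action with the same $W$ and
>
> $$U=-3e^{-K/3}+\big(S_{ij}B^{ij}+\text{h.c.}\big)+T_{ij\bar k\bar l}\,B^{ij}\bar B^{\bar k\bar l}. \tag{3.2}$$
>
> Here $K$, $S_{ij}$ and $T_{ij\bar k\bar l}$ are formal series in $\epsilon$ which depend only on $\Phi,\bar\Phi$. For $n=1$ one can also achieve $S=0$. In general $T$ cannot be removed, even for $n=1$, and $S$ cannot be removed for $n\ge2$.

For one multiplet, the effect of all higher-derivative and higher-curvature operators on the potential is thus captured by a corrected $K$ and the single operator studied in [7–9].

### 3.2 Einstein-Frame Potential

By eq. (2.6), the vacuum Lagrangian of eq. (3.2) is

$$\begin{aligned}L={}&-3\big\{(F^i\partial_i+\bar m)(\bar F^{\bar\jmath}\partial_{\bar\jmath}+m)+2h\big\}e^{-K/3}+T_{ij\bar k\bar l}F^iF^j\bar F^{\bar k}\bar F^{\bar l}\\&+\Big(F^iW_i+3\bar mW+(\bar F^{\bar k}\partial_{\bar k}-m)S_{ij}F^iF^j+\text{c.c.}\Big).\end{aligned}\tag{3.3}$$

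This is linear in the curvature, and the Weyl factor contains no auxiliary field. The solutions of eq. (2.3) are therefore the critical points of the Einstein-frame potential $V=-e^{2K/3}L|_{h=0}$. We substitute

$$F^i=e^{-K/6}\mathcal F^i,\qquad \bar m=e^{-K/6}\big(\bar\mu+\tfrac13K_i\mathcal F^i\big),\qquad S_{ij}=e^{K/3}\Sigma_{ij}.$$

The field $\mu$ then appears only through

$$V\supset 3|\mu|^2-e^{K/2}\big\{\mu\,(3\bar W-\Sigma_{ij}\mathcal F^i\mathcal F^j)+\text{c.c.}\big\}$$

and can be eliminated exactly. With $D_iW=W_i+K_iW$ we arrive at

$$\boxed{\begin{aligned}V={}&-K_{i\bar\jmath}\mathcal F^i\bar{\mathcal F}^{\bar\jmath}-3e^{K}\Big|\bar W-\tfrac13\Sigma_{ij}\mathcal F^i\mathcal F^j\Big|^2-T_{ij\bar k\bar l}\,\mathcal F^i\mathcal F^j\bar{\mathcal F}^{\bar k}\bar{\mathcal F}^{\bar l}\\&-e^{K/2}\Big(\mathcal F^iD_iW+\partial_{\bar k}\Sigma_{ij}\,\mathcal F^i\mathcal F^j\bar{\mathcal F}^{\bar k}+\text{c.c.}\Big).\end{aligned}} \tag{3.4}$$

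The on-shell potential follows by eliminating $\mathcal F^i$ on the branch which is a power series in $\epsilon$, as prescribed in [1, 2]. For $\Sigma=T=0$ this gives the usual $e^K(|DW|^2-3|W|^2)$.

**Comments and Remarks**

Firstly, the higher-order operators reappear as a dependence of $K,S,T$ on $W$ and its derivatives. The reduction to eq. (3.2) is homogeneous if $W$ is assigned the degree $(0,1)$. At first order in its coupling, an operator of degree $(p,q)$ therefore contributes

$$\delta K\sim\bar W^pW^q,\qquad S\sim\bar W^{p-1}W^q,\qquad T\sim\bar W^{p-1}W^{q-1}, \tag{3.5}$$

where each factor may carry derivatives and terms with negative exponents are absent.

Secondly, null terms can modify the kinetic terms. Eq. (3.4) determines the maximally symmetric vacua, but it does not by itself determine the masses of fluctuations around them.

Finally, Result 2 concerns formal series. It makes no statement about solutions whose auxiliary fields or curvature are of the order of the cut-off. Result 1 has no such restriction.

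## 4 Supersymmetric Vacua

### 4.1 Vacuum Conditions

We return to an arbitrary action (2.2), without redefinitions or expansion in $\epsilon$. The terms in eq. (2.9) involving $s_{ij}$ and $t_{IJ}$ are at least quadratic in $F,\bar F,r$. Up to terms of that order,

$$L=3|m|^2\,\mathcal U+2r\,(1+m\partial_m+\bar m\partial_{\bar m})\,\mathcal U+\big(3\bar mW+F^i(W_i+m\,\mathcal U_i)+\text{c.c.}\big). \tag{4.1}$$

We differentiate with $h$ as an independent variable and then set $F=r=0$. The auxiliary field equations involve

$$\begin{aligned}e_i&\equiv\partial_{F^i}L=W_i+m\,\mathcal U_i,\\ e_0&\equiv\partial_{\bar m}L=3W+m\,(1+\bar m\partial_{\bar m}-2m\partial_m)\,\mathcal U .\end{aligned} \tag{4.2}$$

For the remaining expressions in eq. (2.3) we find

$$\partial_iL=3\bar m\,e_i,\qquad (2-h\partial_h)L=2(\bar m\,e_0+m\,\bar e_0). \tag{4.3}$$

For $m\neq0$ let us define the real function

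$$P=\frac{|m|^2\,\mathcal U+\bar mW+m\bar W}{|m|^4}. \tag{4.4}$$

It satisfies $|m|^4\partial_iP=\bar m\,e_i$ and $3|m|^4\,\bar m\partial_{\bar m}P=-\bar m\,e_0-2m\,\bar e_0$. The latter expression vanishes only if $e_0=0$. This proves the following.

> **Result 3.** For any action (2.2), a maximally symmetric configuration with $F^i=r=0$ solves all field equations if and only if $e_i=e_0=0$. The supersymmetric Minkowski vacua are the solutions of $W=W_i=0$. The supersymmetric $AdS_4$ vacua are the critical points of $P(A,\bar A,m,\bar m)$.

The Minkowski statement agrees with [1, 5]. For $AdS_4$, compatibility with the Einstein equation was checked in [1] for $U=U(\Phi,\bar\Phi,R,\bar R)$, and the scalar equations were expected to impose additional conditions. Eq. (4.3) shows that both are always implied by the auxiliary field equations.

Relations of the type (4.3) are known as Killing spinor identities, and were used for all-order statements in five dimensions in [17]. The extremization of $P$ is analogous to the entropy function method [18].

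### 4.2 Moduli Spaces of Anti-de Sitter Vacua

Suppose that at a vacuum the Hessian of $P$ with respect to $m,\bar m$ is non-degenerate. We can then eliminate $m$ and obtain a real function $\hat P(A,\bar A)$. Suppose also that $\hat P_{i\bar\jmath}$ is non-degenerate.

The one-form $\hat P_i\,dA^i$ vanishes along any smooth family of vacua, so the pull-back of its exterior derivative vanishes too. The family is thus isotropic for the symplectic form $i\hat P_{i\bar\jmath}\,dA^i\wedge d\bar A^{\bar\jmath}$, which implies

$$\dim_{\mathbb R}\mathcal M\le n . \tag{4.5}$$

This extends the two-derivative bound of [19] and answers the question raised in [1].

Both assumptions hold at a two-derivative vacuum. There $\mathcal U=-3\Omega$ with $\Omega=e^{-K/3}$, and $m=W/\Omega$. In the variable $w=1/m$ one finds $P_{w\bar w}=\Omega$ and $|P_{ww}|=2\Omega$, so the Hessian is non-degenerate. Furthermore $\hat P=-e^{-K}/|W|^2$, which gives $\hat P_{i\bar\jmath}=-\hat PK_{i\bar\jmath}$ at a critical point. Non-degeneracy is an open condition. Hence eq. (4.5) holds near such a vacuum after adding any finite set of operators with sufficiently small couplings.

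The bound can be attained. Take a constant $W$ and an action invariant under the $n$ imaginary shifts of the $\Phi^i$. Then $\hat P$ depends only on $\operatorname{Re}A^i$, with Hessian $4\hat P_{i\bar\jmath}$. Any supersymmetric $AdS_4$ vacuum of the two-derivative theory therefore survives small corrections together with its $n$ flat directions.

## 5 Conclusions

We determined the general off-shell scalar potential of old minimal supergravity with chiral matter, eq. (2.9), together with a superspace Lagrangian that generates it, eq. (2.10). This replaces the conjecture of [1] and extends the potentials found there to all orders and any number of fields. In an effective theory the result collapses to eq. (3.4), so that the maximally symmetric vacua are governed by $K$, $W$, $\Sigma_{ij}$ and $T_{ij\bar k\bar l}$ to all orders. The supersymmetric vacua depend only on $W$ and on the value of $U$ on AdS superspace.

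We did not treat vector multiplets, or operators that are singular at $F=0$. It would also be useful to find the analogous normal form for the two-derivative terms, which is needed for applications to inflation.

## A Derivation of the General Scalar Potential

Eqs. (2.6), (2.7) and tab. 1 show that eq. (2.10) produces eq. (2.9). In particular,

$$[s_{ij}B^{ij}]=\big(\bar f(s_{ij})-m\,s_{ij}\big)F^iF^j=\mathscr D(s_{ij}F^iF^j). \tag{A.1}$$

It remains to prove that nothing else occurs. The term $\mathcal W$ is null, because $W_{\alpha\beta\gamma}$, $\mathcal D_\delta W_{\alpha\beta\gamma}$ and $\mathcal D^2W_{\alpha\beta\gamma}$ contain no Lorentz singlet. By linearity we may take $U$ to be complex and of a definite degree $(p,q)$. Up to conjugation there are two cases.

**Operators with $q=0$**

Such an operator is built from $\Phi,\bar\Phi,\bar R$ and $\mathcal D_\alpha$. We have $\mathcal D_\alpha\bar\Phi=\mathcal D_\alpha\bar R=0$, $\mathcal D_\alpha\mathcal D_\beta\Phi\propto\epsilon_{\alpha\beta}\mathsf F$, and the first identity in eq. (2.4). It follows that $U$ is a polynomial in $\bar{\mathsf m},\mathsf F^i,B^{ij}$, and the same holds for $\bar\Pi U$.

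By tab. 1, any such polynomial $X$ satisfies $\bar f(X)+3m\,X|=\mathscr D(X|)$. Using the antichiral integral we obtain

$$[U]=\mathscr D\big(f(U)+\bar m\,U|\big).$$

Now write $U=u\,\bar{\mathsf m}^p+\xi_i\mathsf F^i\bar{\mathsf m}^{p-1}+\dots$, where each omitted term contains $B$ or two factors of $\mathsf F$. The omitted terms contribute $O(F^2)$ to $f(U)+\bar m\,U|$. So does the second term, since $f(\mathsf F)+\bar mF=0$. Hence

$$[U]=[u\,\bar{\mathsf m}^p]+\mathscr D(s_{ij}F^iF^j)$$

for some polynomials $s_{ij}$ in $F,\bar m$.

**Operators with $p,q\ge1$**

Let $\mathfrak n\subset\mathcal A$ be the ideal generated by $G_a$, $W_{\alpha\beta\gamma}$, $\bar W_{\dot\alpha\dot\beta\dot\gamma}$ and all differentiated superfields. It has three properties:

1. It contains every derivative of an element of $\mathcal A$, and every spinor or vector in $\mathcal A$.
2. Its square $\mathfrak n^2$ is closed under differentiation.
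3. Its elements vanish on AdS superspace. Their lowest components therefore lie in the ideal $\mathfrak i$ generated by $F^i,\bar F^{\bar\jmath},r$.

We decompose $U=\mathcal U(\Phi,\bar\Phi,\mathsf m,\bar{\mathsf m})+U_1+U_2$, where $U_1$ is linear in the generators of $\mathfrak n$ and $U_2\in\mathfrak n^2$. The undifferentiated generators contain no scalar. Each term of $U_1$ is thus of the form $u(\Phi,\bar\Phi,\mathsf m,\bar{\mathsf m})\,\mathcal D_AY^A$ with $Y^A\in\mathfrak n$, and integration by parts turns it into an element of $\mathfrak n^2$. Properties 2 and 3 together with eq. (2.5) now give

$$[U]-[\mathcal U]\in\mathfrak i^2 . \tag{A.2}$$

This difference has degree $(p+1,q+1)$, with both entries at least two. We claim that every monomial in $\mathfrak i^2$ of such a degree is divisible by a product $v^Iv^J$.

Call $F,\bar m$ *left* variables and $\bar F,m$ *right* variables. By eq. (2.8), $r$ is one of the $v^I$, and so is every product of a left and a right variable except $m\bar m$. There are three possibilities:

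- The monomial contains $r^2$, and the claim is immediate.
- It contains $r$ exactly once. Then it also contains some $F$ or $\bar F$, and by its degree a variable of the opposite type. These two form the second factor.
- It does not contain $r$. Then it has at least two left and two right factors, and at least two factors are of the form $F$ or $\bar F$. If these two have the same type, we pair them with two distinct factors of the opposite type. Otherwise we pair each with a further factor of the opposite type.

This combinatorial step is a special case of a known property of edge ideals of bipartite graphs [20]. It gives $[U]=[\mathcal U]+t_{IJ}v^Iv^J$ and completes the proof of Result 1.

**Counting**

For $p,q\ge1$ the coefficient of every monomial in $\mathfrak i^2$ is free, and so is that of $\bar m^{p+1}m^{q+1}$. The latter fixes the coefficients of the $2n+1$ monomials linear in $F,\bar F,r$.

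For $q=0$, the operator $\mathscr D$ acts in degree $(p+1,0)$ as $\bar F^{\bar k}\partial_{\bar k}+2h\,\partial_{\bar m}+(1-2p)\,m$. It is injective because $1-2p\neq0$. Hence $u$ and the coefficients of $s_{ij}F^iF^j$ are independent. These two observations yield eq. (2.12).

## B Derivation of the Normal Form

**Superfield variations**

We use the variational calculus of old minimal supergravity [16], see also [4]. It provides variations which preserve the torsion and chirality constraints and are local and covariant in unconstrained superfields $Y^a,Y^0,Y^i$. The real vector $Y^a$ varies the gravitational prepotential, $\Pi Y^0$ is a super-Weyl parameter, and $\Pi Y^i$ shifts $\Phi^i$. After integration by parts, any action (2.2) varies as

$$\delta\mathcal S=\int d^8z\,E\,\Big\{Y^a\mathcal J_a+\big(Y^0\mathcal J_0+Y^i\mathcal J_i+\text{h.c.}\big)\Big\},\qquad \mathcal J_a,\mathcal J_0,\mathcal J_i\in\mathcal A . \tag{B.1}$$

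For pure supergravity $\mathcal J_a$ is a non-zero multiple of $G_a$. Choosing the $Y$'s in $\mathcal A$ defines an infinitesimal field redefinition. By eq. (B.1) it changes any action (2.2) by a full superspace integral of an element of $\mathcal A$.

From now on the $\mathcal J$'s refer to $\mathcal S_0$, for which we write $U=-3\Omega$ and $\Omega=e^{-K_0/3}$. Then

$$\mathcal J_0=3(W-\Pi\Omega),\qquad \mathcal J_i=W_i-3\Pi\Omega_i .$$

Let $\mathcal I\subset\mathcal A$ be the ideal generated by all $\mathcal J$'s, their conjugates and their derivatives. Integration by parts shows that, for every real scalar $N\in\mathcal I$, the integral $\int EN$ equals $\delta\mathcal S_0$ for some redefinition.

For a function $g(\Phi,\bar\Phi)$ we have $\bar\Pi g=g\,\bar{\mathsf m}+g_i\mathsf F^i-g_{ij}B^{ij}$. The expressions $\bar{\mathcal J}_0,\bar{\mathcal J}_{\bar k}$ are thus linear in $\bar{\mathsf m},\mathsf F^i$. Their coefficient matrix is invertible, since

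$$\det\begin{pmatrix}\Omega&\Omega_i\\ \Omega_{\bar k}&\Omega_{i\bar k}\end{pmatrix}=\Omega^{n+1}\det\big(-\tfrac13K_{0,i\bar k}\big)\neq0 .$$

Modulo $\mathcal I$ we therefore have

$$\mathsf F^i\equiv F^i_{(0)}+\gamma^i_{jk}B^{jk},\qquad \bar{\mathsf m}\equiv\bar m_{(0)}+\gamma^0_{jk}B^{jk}. \tag{B.2}$$

All coefficients are functions of $\Phi,\bar\Phi$. The quantities $F_{(0)},\bar m_{(0)}$ are the two-derivative solutions and are linear in $\bar W$ and its derivatives. The $\gamma$'s do not depend on $W$.

If $W$ is given the degree $(0,1)$, then $\mathcal S_0$ is homogeneous and $\mathcal J_a$ has degree $(\frac12,\frac12)$. It follows that $\mathcal J_a$ is independent of $W$ and is a linear combination of the $H^I_a$. For constant $\Phi$ it reduces to $\Omega$ times the expression for pure supergravity. After a constant rescaling of $\mathcal J_a$ we thus have

$$v(\mathcal J)=\Omega\,r+\big(\text{a linear combination of }mF^i,\ \bar m\bar F^{\bar\jmath},\ F^i\bar F^{\bar\jmath}\big). \tag{B.3}$$

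**Reduction at first order**

We call a complex vacuum Lagrangian *reducible* if it equals

$$[N]+\big[g+S_{ij}B^{ij}+\tilde S_{\bar\imath\bar\jmath}\bar B^{\bar\imath\bar\jmath}+T_{ij\bar k\bar l}B^{ij}\bar B^{\bar k\bar l}\big]$$

for some $N\in\mathcal I$ and some functions $g,S,\tilde S,T$ of $\Phi,\bar\Phi$. We claim that every $[U]$ is reducible. By Result 1 it suffices to treat the terms in eq. (2.10).

*Step 1.* Let $U$ be any polynomial in $\mathsf m,\mathsf F,B$ and their conjugates. By eq. (B.2) it is congruent to a polynomial in $B,\bar B$. Since $B|=\bar f(B)=0$, eq. (2.6) shows that terms with two factors of $B$, or two of $\bar B$, are null. Hence $[U]$ is reducible. This covers the terms involving $\mathcal U$ and $s_{ij}$.

*Step 2.* The polynomials $F^i-F^i_{(0)}$, $m-m_{(0)}$ and their conjugates are lowest components of scalars in $\mathcal I$. So is $2r-F^i\partial_im_{(0)}$, as one sees by applying $-\frac14\mathcal D^2$ to the conjugate of the second relation in eq. (B.2). By eq. (2.7), any polynomial multiple of these expressions times $v^Iv^J$ is of the form $[N]$. We may therefore assume that $t_{IJ}$ depends only on $A,\bar A$.

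*Step 3.* For any function $c(\Phi,\bar\Phi)$, the expression $[c\,\mathcal J\cdot H^I]=c\,v(\mathcal J)\,v^I$ is of the form $[N]$. By eq. (B.3) we may thus replace each factor of $r$ in $t_{IJ}v^Iv^J$ by a combination of the other $v^I$. The remaining monomials are of the types

$$FF\bar F\bar F,\qquad mFF\bar F,\qquad m^2FF,\qquad |m|^2F\bar F$$

and their conjugates.

*Step 4.* The first type equals $[TB\bar B]$. For the others we use eq. (2.6) to compute

$$\begin{aligned}[c_{ij\bar k}B^{ij}\bar{\mathsf F}^{\bar k}]&=(\bar F^{\bar l}\partial_{\bar l}-2m)\,c_{ij\bar k}F^iF^j\bar F^{\bar k},\\ [d_{ij}\,\mathsf mB^{ij}]&=m\,(\bar F^{\bar l}\partial_{\bar l}-m)\,d_{ij}F^iF^j,\\ [a_{i\bar\jmath}\mathsf F^i\bar{\mathsf F}^{\bar\jmath}]&=\big(F^k\bar F^{\bar l}\partial_k\partial_{\bar l}-2mF^k\partial_k-2\bar m\bar F^{\bar l}\partial_{\bar l}+2|m|^2-2r\big)\,a_{i\bar\jmath}F^i\bar F^{\bar\jmath}.\end{aligned}\tag{B.4}$$

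The left-hand sides are reducible by step 1. The first line shows that the type $mFF\bar F$ is reducible, and the second then does so for $m^2FF$. In the third line, step 3 converts $rF\bar F$ into types already treated. Hence $|m|^2F\bar F$ is reducible as well.

This proves the claim. For real $U$, taking real parts gives a real $N$ and a real normal form.

**Iteration**

Suppose the action has the asserted form through order $\epsilon^{k-1}$, and let $U_k$ be its superspace Lagrangian at order $\epsilon^k$. Choose a real $N\in\mathcal I$ such that $U_k-N$ is in normal form up to null terms. Choose a redefinition $\delta$ with $\delta\mathcal S_0=\int EN$.

The invertible change of variables $\exp(-\epsilon^k\delta)$ leaves the lower orders untouched and replaces $U_k$ by $U_k-N$. By eq. (B.1), it changes each higher order by a full superspace integral of an element of $\mathcal A$. In particular $W$ is unchanged. The function $g$ is absorbed into $-3e^{-K/3}$, and induction on $k$ gives eq. (3.2).

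For $n=1$ we can go further. Integration by parts gives $[\xi\mathsf F]=[\xi_AB]$ for any function $\xi(\Phi,\bar\Phi)$. Together with eq. (B.2) this yields

$$\big[(\xi_A-\gamma^1_{11}\xi)\,B\big]=[\xi F_{(0)}]+[N],\qquad N\in\mathcal I .$$

The inhomogeneous Cauchy–Riemann equation has a smooth solution on any open subset of $\mathbb C$. Using an integrating factor, we can therefore solve $\xi_A-\gamma^1_{11}\xi=S$ for any $S$. At each order the $S$-term can thus be traded for a correction to $K$.

## C Minimality of the Normal Form

We first complete eq. (B.3). Define

$$j=\Omega\,r-\Omega_i\,mF^i-\Omega_{\bar\jmath}\,\bar m\bar F^{\bar\jmath}-\Omega_{i\bar\jmath}F^i\bar F^{\bar\jmath}.$$

Let $L_0$ be the vacuum Lagrangian of $\mathcal S_0$, and let $\mathsf N$ count the powers of $F,\bar F,m,\bar m$ at fixed $h$. Eq. (3.3) gives $(2-h\partial_h-2\mathsf N)L_0=-6j$.

Now take any configuration with $j=0$ and $F\neq0$. We can choose $W$ and $W_i$ at the point $A$ so that the auxiliary field equations hold, and then $W_{ij}$ so that the scalar equations hold. The Einstein equation follows from $j=0$. The configuration is then a solution, so $v(\mathcal J)$ vanishes on it. Since $v(\mathcal J)$ is independent of $W$ and has the same $r$-term as $j$, we conclude that $v(\mathcal J)=j$.

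Consider the model $\Omega=1-\frac13\sum_i|A^i|^2$ with $W=0$. Here eq. (B.2) reads $\mathsf F^i\equiv\bar{\mathsf m}\equiv0$. The changes of $L$ produced by redefinitions at order $\epsilon$ are the $[N]$ with $N\in\mathcal I$, and they can be examined degree by degree. Holomorphic reparametrizations and Kähler transformations only change $K$ at this order.

**The tensor $S$**

In degree $(1,0)$ we have $N=u\,\bar{\mathsf m}+\xi_i\mathsf F^i$. Suppose that $[N]=[S_{ij}B^{ij}]$. Setting $F=r=0$ gives $u=0$, and the coefficient of $m$ then gives $S_{ij}=\partial_{(i}\xi_{j)}$. For $n\ge2$ this requires

$$\partial_2^2S_{11}-2\partial_1\partial_2S_{12}+\partial_1^2S_{22}=0 .$$

The condition fails if, for instance, the only non-zero component is $S_{11}=(A^2)^2$. Hence $S$ cannot be removed in general.

**The tensor $T$**

Let $n=1$, and set $x=mF$ and $z=F\bar F$. By appendix A, a vacuum Lagrangian of degree $(2,2)$ is uniquely the sum of a term $[u\,\mathsf m\bar{\mathsf m}]$ and a quadratic form in $r,x,\bar x,z$.

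In the quadratic form we impose $j=0$, that is $r=-(\bar Ax+A\bar x+z)/(3\Omega)$. We denote the resulting coefficients of $z^2,xz,\dots$ by $t_{zz},t_{xz},\dots$ and define the linear functional

$$\tau=\Big(t_{zz}-\tfrac23t_{x\bar x}+\tfrac12\big(\partial_{\bar A}t_{xz}+\partial_At_{\bar xz}+\partial_{\bar A}^2t_{xx}+\partial_A^2t_{\bar x\bar x}+\partial_A\partial_{\bar A}t_{x\bar x}\big)\Big)\Big|_{A=0}.$$

For any function $g$ it satisfies $\tau(g\,rz)=-\frac23g(0)$ and $\tau(g\,rx)=-\frac23g_{\bar A}(0)$.

Up to integration by parts and conjugation, the scalars of degree $(1,1)$ in $\mathcal I$ are spanned by $u\,\mathsf m\bar{\mathsf m}$, by multiples of $\mathcal J\cdot H^I$, and by the four operators below. The functional $\tau$ annihilates the first two kinds by construction. For the others, eq. (2.6) gives

$$\begin{aligned}[c\,B\bar{\mathsf F}]&=c_{\bar A}z^2-2c\,xz,\\ [d\,\mathsf mB]&=d_{\bar A}xz-d\,x^2,\\ [a\,\mathsf F\bar{\mathsf F}]&=2a\,x\bar x-2a\,rz-2a_Axz-2a_{\bar A}\bar xz+a_{A\bar A}z^2,\\ [b\,\mathsf m\mathsf F]&=-2b\,rx+2b_{\bar A}rz-b_Ax^2+b_{A\bar A}xz .\end{aligned}$$

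Evaluated at $A=0$, the respective values of $\tau$ are

$$\begin{gathered}c_{\bar A}-c_{\bar A},\qquad \tfrac12d_{\bar A\bar A}-\tfrac12d_{\bar A\bar A},\\ \big(a_{A\bar A}-\tfrac43a\big)+\tfrac43a-2a_{A\bar A}+a_{A\bar A},\qquad \tfrac43b_{\bar A}-\tfrac43b_{\bar A}-\tfrac12b_{A\bar A\bar A}+\tfrac12b_{A\bar A\bar A}.\end{gathered}$$

All four vanish. On the other hand, $\tau([TB\bar B])=T(0)$. A coupling with $T(0)\neq0$ therefore cannot be removed, even up to null terms. This completes the proof of Result 2.

In this model, every operator of degree $(1,1)$ in the conjectured Lagrangian of [1] belongs to $\mathcal I$ and so has $\tau=0$. That Lagrangian thus misses the vacuum Lagrangian $T|F|^4$ even when redefinitions are allowed.
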